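\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
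\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\Dm}{D_{\mathrm{m}}}

\title[Locality of $K_1$-invariants for $U(3)$]{A short proof of the locality of $K_1$-invariants\\ in the mod $p$ cohomology of $U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Le Hung and Morra showed that the $K_1$-invariants of a mod $p$ Hecke eigenspace on a definite unitary group in three variables depend only on the Galois representation at $p$, provided that it is tame and generic there and that the level is minimal. We give a shorter proof under the same hypotheses. A basis of paths for the integral group algebra of $\GL_3(\F_q)$ replaces the structure theory of tilting modules. The logarithmic derivative of Frobenius on an \'etale $\varphi$-module replaces the calculation of multitype deformation rings. The answer is expressed through one explicit $3\times 3$ matrix for each embedding.
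\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Let $F/F^+$ be a CM extension such that $p$ is unramified in $F^+$ and the places above $p$ split in $F$. Let $H$ be a definite unitary group in three variables split by $F$. An automorphic representation $\rbar:G_F\to\GL_3(\F)$ cuts out a Hecke eigenspace $\pi(\rbar)$ in the mod $p$ automorphic forms on $H$ with infinite level at $p$. This representation of $\GL_3(F^+_p)$ is expected to depend only on the collection $\rhobar$ of restrictions of $\rbar$ to the places above $p$. One can test this on the invariants under the first principal congruence subgroup $K_1$.

For $\GL_2$ these invariants were determined in \cite{EGS,HW,LMS,Le}. For $\GL_3$ their socle is the sum of the Serre weights in Herzig's set $W^?(\rhobar)$ by \cite{LLLM20,LLLM24}. Le, Le Hung and Morra \cite[Theorem 1.1 and \S6.5]{LLM} then proved the following theorem, of which we give a new proof.

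\begin{thm}[Theorem \ref{thm:global}]\label{thm:intro}
Suppose that
\begin{itemize}
\item $\rbar$ satisfies the Taylor--Wiles hypotheses;
\item $\rhobar$ is tame and $11$-generic; and
\item the level away from $p$ is minimal.
\end{itemize}
Then $\pi(\rbar)^{K_1}$ is isomorphic to an explicit representation $D_0(\rhobar)$ which depends only on the restriction of $\rhobar$ to inertia. A weight $\sigma\in W^?(\rhobar)$ occurs in it $3^{\#A(\sigma)}$ times, where $A(\sigma)$ is the set of embeddings at which $\sigma$ is in the lower alcove.
\end{thm}

\begin{rmk}
The hypotheses, including the genericity bound, are those of \cite{LLM}, and no result of that paper is used. As there, $D_0(\rhobar)$ is obtained from a subrepresentation $\Dm(\rhobar)$ by a maximality property. Our presentation of $\Dm(\rhobar)$ is different, and Remark \ref{rmk:compare} compares the two. We do not reprove the supplementary list of the constituents of $D_0(\rhobar)$ outside $W^?(\rhobar)$ in \cite[\S6.4]{LLM}.
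\end{rmk}

\subsection{Methods}
Write $\pi=\pi(\rbar)^{K_1}$, and let $\tP_\sigma$ be the integral projective cover of a Serre weight $\sigma$. One has to find the spaces $\Hom(\tP_\sigma,\pi)$ for $\sigma\in W^?(\rhobar)$, together with the maps between them. Taylor--Wiles patching identifies these spaces with the dual fibers of modules $M_\infty(\tP_\sigma)$ over Galois deformation rings. In \cite{LLM} the fibers are computed by descending the radical filtration of $\tP_\sigma/p$, using the structure of tilting modules \cite{BDM}, and by gluing lattices in up to four types at a time. The gluing is controlled by explicit intersections of ideals and maps of $\mathrm{Tor}$ groups. We proceed instead in three steps.

First, we write down a basis of $\Hom(\tP_\kappa,\tP_\sigma)$ made of paths in the extension graph which stay inside $W^?(\rhobar)$. A path acts on a type by zero or by a known power of $p$. Our paths have triangular supports, so the determinant of the trace form on them can be read off, and it is a unit. The steps taken in different embeddings may be interleaved in any order.

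Second, we show that every edge acts by zero on the spaces $\Hom(\tP_\sigma,\pi)$, apart from the edges going up in one complete bipartite subgraph. Because we may reorder the steps, a minimal counterexample involves only very short paths. Short loops are excluded by functions on the deformation space which are, to first order, $p$ times a known constant on each type. These functions are the diagonal entries of the residue of $v\,dC/dv\cdot C^{-1}$, where $C$ is the matrix of Frobenius. The other short paths are excluded by the equations of the individual components of the special fiber.

Third, the remaining edges lie in a single type. There we exhibit generators of the patched modules as rational functions, and find their relations by evaluating them on each component.

Several ingredients come from earlier work. The use of exactness of $M_\infty$ together with Nakayama's lemma is due to \cite{EGS}. The passage from $\Dm$ to $D_0$ follows \cite{BP,LLM}. Putting the \'etale $\varphi$-modules of several types in one chart is done in \cite{Le,BHHMS,LLM}, and Proposition \ref{prop:g} refines the transversality modulo $p^2$ observed in \cite{Le}. The shape of the answer, the role of paths inside $W^?(\rhobar)$, and the comparison of normal directions at a lower weight all come from \cite{LLM}. Determining a $p$-adic group ring through its trace form is the method of Plesken and Nebe \cite{Ple,Neb}, and our triangular bases imitate the flow-up bases of equivariant cohomology. A different simplification, of the multiplicity one theorems of \cite{BHHMS} for $\GL_2$, is given in \cite{DLH}.

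\subsection{Outline}
The results that we quote are stated in \S\ref{sec:prelim} and \S\ref{sec:axioms}. They concern one type or one weight at a time, and they are also inputs to \cite{LLM}. \S\ref{sec:galois} contains the Galois theory. \S\ref{sec:rep} constructs the path basis and defines $D_0(\rhobar)$. The second step above is \S\ref{sec:patch}, and the third is \S\ref{sec:local}.

\subsection{Notation}
Let $\F$ be a sufficiently large finite field, $\cO=W(\F)$ and $E=\cO[1/p]$. Let $S_p$ be a finite family of finite unramified extensions $K/\mathbb{Q}_p$. Put $\cO_p=\prod_K\cO_K$, $\rG=\GL_3(\cO_p/p)$ and $\cJ=\Hom(\cO_p,\cO)$. Frobenius permutes $\cJ$, and we write this as $j\mapsto j-1$.

Put $\eta=(2,1,0)$ and $\underline1=(1,1,1)$. The affine Weyl group $W_a\subset\Z^3\rtimes S_3$ is generated by $r_1=(12)$, $r_2=(23)$ and $r_0=t_{(1,0,-1)}(13)$. Indices of this kind are read modulo $3$. We abbreviate $r_1r_2r_0$ to $120$, and so on, and write $\e$ for the identity. For $\tw=t_\nu s$, let $\tw^*$ be the matrix $s^{-1}v^\nu$, where $v$ is a variable. Triples are identified with diagonal matrices, and $E_{ik}$ is an elementary matrix.

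\section{Preliminaries}\label{sec:prelim}

Fix a tame $11$-generic $\rhobar=(\rhobar_K)_{K\in S_p}$. Thus its restriction to inertia has a lowest alcove presentation $(s,\mu)$ with $11<\langle\mu_j+\eta,\beta^\vee\rangle<p-11$ for all $j$ and all positive roots $\beta$. Put $\tw(\rhobar)=t_{\mu+\eta}s$ and $\mathbf b_j=s_j^{-1}(\mu_j+\eta)=(b_1,b_2,b_3)$, and define
\begin{equation}\label{eq:alpha}
\alpha_0=1+b_1-b_3,\qquad\alpha_1=b_2-b_1,\qquad\alpha_2=b_3-b_2,\qquad c_{ki}=\alpha_i-1+\delta_{ki}.
\end{equation}
These depend on $j$, and we write $c^{(j)}_{ki}$ when necessary. We have $\sum\alpha_i=1$, and $\alpha_i$ and $\alpha_i\pm1$ are prime to $p$.

\subsection{Serre weights and tame types}
Let $\Lambda=\Z^3/\Z\underline1$, let $\varepsilon_1,\varepsilon_2\in\Lambda$ be the fundamental weights, and put $\varepsilon_0=0$. We use the extension graph of \cite[\S2]{LLLM20}: a tuple $\sigma=(\omega_j,a_j)_j\in(\Lambda\times\{0,1\})^\cJ$ stands for the Serre weight $F(\mathfrak{Tr}_{\mu+\eta}(s\omega,a))$. Call $(\omega,a)$ \emph{lower} if $a=0$ and \emph{upper} if $a=1$. A lower and an upper vertex are adjacent if their first entries differ by an element of $\{0\}\cup S_3\varepsilon_1\cup S_3\varepsilon_2$. The graph distance is denoted by $d$, and $d(\sigma,\kappa)=\sum_jd(\sigma_j,\kappa_j)$. Set
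\[
l_k=(\varepsilon_k,0),\qquad u_k=(\varepsilon_k,1),\qquad o_k=(r_k\varepsilon_k,1)\qquad(k=0,1,2).
\]
These nine vertices form a graph $\Gamma$. Its edges join $l_k$ to every $u_i$, and $l_k$ to $o_i$ for $i\neq k$. Let $\Sigma_0=\{l_k,u_k,(r_k\varepsilon_k,0):k=0,1,2\}$.

We identify $w\in W_a^\cJ$ with the tame type $\tau$ such that $\tw(\tau)=\tw(\rhobar)t_{-\underline1}w$, and write $\tau_j=w_j$. Let $\sigma(\tau)$ be the associated Deligne--Lusztig representation of $\rG$. For the types used below it is irreducible, of dimension prime to $p$, and residually multiplicity free, and distinct $w$ give distinct representations. By \cite[\S2]{LLLM20},
\[
W^?:=W^?(\rhobar)=\Gamma^\cJ,\qquad\JH(\tau):=\JH(\overline{\sigma(\tau)})=\prod_j\tau_j\Sigma_0 .
\]
Distances between elements of $\JH(\tau)$ are realized inside $\JH(\tau)$. We call the weights in $W^?$ \emph{modular}.

For $\chi\in\Gamma$ let $T(\chi)=\{w\in W_a:\chi\in w\Sigma_0\}$. The stabilizer of $\varepsilon_k$ is $W_k=\langle r_i:i\ne k\rangle$, so $T(u_k)=W_k$, $T(l_k)=W_k\cup W_kr_k$ and $T(o_k)=r_kW_k$. Explicitly,
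\begin{equation}\label{eq:T}
\begin{gathered}
T(u_0)=\{\e,1,2,12,21,121\},\qquad T(o_0)=\{0,01,02,012,021,0121\},\\
T(l_0)=T(u_0)\cup\{0,10,20,120,210,1210\},
\end{gathered}
\end{equation}
and the other sets are obtained by permuting the digits. Put $T(\sigma)=\prod_jT(\sigma_j)$ and $\cT=\bigcup_{\sigma\in W^?}T(\sigma)$. Every type in $\cT$ is $9$-generic.

The $\cO[\rG]$-projective cover of $\sigma\in W^?$ satisfies
\begin{equation}\label{eq:proj}
\tP_\sigma[1/p]\cong\bigoplus_{\tau\in T(\sigma)}\sigma(\tau).
\end{equation}
This is a case of \cite{Jan}. It also follows from Brauer reciprocity, as both sides have dimension $\#T(\sigma)\,p^{3\#\cJ}$ (see \cite[\S4.2]{LLLM20} for the left side).

\subsection{Lattices}
For $\sigma\in\JH(\tau)$, let $L^\sigma_\tau$ be the image of $\tP_\sigma$ in its $\sigma(\tau)$-isotypic quotient. Up to scaling, it is the unique lattice in $\sigma(\tau)$ with cosocle $\sigma$. A map of lattices is \emph{saturated} if it is nonzero modulo $p$.

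\begin{thm}[{\cite[Theorem 4.1.9, Lemma 4.2.6]{LLLM20}, \cite[Proposition 5.3.2]{LLLM24}}]\label{thm:lattice}
Let $\tau\in\cT$ and $\sigma,\kappa,\kappa'\in\JH(\tau)$.
\begin{enumerate}
\item If $\kappa$ and $\kappa'$ are adjacent, there is a unique nonsplit extension of $\F[\rG]$-modules with cosocle $\kappa$ and socle $\kappa'$. It is a subquotient of $L^\sigma_\tau/p$ when $d(\sigma,\kappa')=d(\sigma,\kappa)+1$.
\item A composite of saturated maps $L^\sigma_\tau\to L^\kappa_\tau\to L^\sigma_\tau$ is a unit times $p^{d(\sigma,\kappa)}$.
\end{enumerate}
\end{thm}

\subsection{Deformation rings}
Let $R_{\rhobar}$ be the completed tensor product of the lifting rings of the $\rhobar_K$. Let $R^\tau$ be its reduced $\cO$-flat quotient for potentially crystalline lifts of type $\tau$ and Hodge--Tate weights $\eta$. We write $\fm$ for the maximal ideal of any of the local rings that occur.

Restriction to the groups $G_{K_\infty}$, where $K_\infty=K((-p)^{1/p^\infty})$, attaches an \'etale $\varphi$-module to a lift of $\rhobar$ over a ring $R$. A basis gives matrices of Frobenius $(C_j)_{j\in\cJ}$ over the $\fm$-adic completion of $R((v))$. A change of basis replaces $C_j$ by $X_jC_j\varphi(X_{j-1})^{-1}$, where $\varphi(v)=v^p$. Define
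\begin{align*}
\cI(R)&=\{A\in M_3(R[v]):A\text{ is upper triangular modulo }v\},\\
\cB(R)&=\{B\in M_3(R[v^{-1}]):\deg_{v^{-1}}B\le2,\ B\text{ is lower triangular modulo }v^{-1}\}.
\end{align*}
Call a basis \emph{normal} if $C_j=B_j\tw(\rhobar)^*_j$ for all $j$, where $B_j\in\cB(R)$ is congruent modulo $\fm$ to a constant diagonal matrix. A prime on a matrix denotes $d/dv$.

\begin{thm}\label{thm:gauge}
\begin{enumerate}
\item Let $\tau\in\cT$. The \'etale $\varphi$-module over $R^\tau$ has a normal basis. The matrices $A_j=C_j(\tw(\tau)_j^*)^{-1}=vB_j(\tau_j^*)^{-1}$ satisfy
\[
A_j\in\cI(R^\tau),\qquad(v+p)^2A_j^{-1}\in\cI(R^\tau),\qquad\det A_j\in(R^\tau)^\times(v+p)^3 .
\]
\item There is $\mathbf a_j\in\Z_p^3$, congruent modulo $p$ to $-\tw(\tau)_j^{-1}(0)$, such that the value at $v=-p$ of $(v+p)^2(vA_j'+A_j\mathbf a_j)A_j^{-1}$ is divisible by $p^3$.
\item A lift of $\rhobar$ to $\F[\epsilon]$ is determined by its restriction to the groups $G_{K_\infty}$.
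\item There are distinct primes $\fp_\sigma\subset R_{\rhobar}$ containing $p$, for $\sigma\in W^?$, such that $R_{\rhobar}/\fp_\sigma$ has dimension $9\#S_p+3\#\cJ$ and is a quotient of $R^\tau$ for every $\tau\in T(\sigma)$.
\end{enumerate}
\end{thm}

The basis in (1) is the gauge basis of \cite[\S5.2, \S5.5]{LLLM23} and \cite[\S3.1, Theorem 3.2.2]{LLLM24}. Normality restates its degree bounds and the tameness of $\rhobar$. Part (2) is a weak form of the monodromy condition \cite[Proposition 7.1.10]{LLLM23}. Part (3) is \cite[Proposition 3.12]{LLLM18}. Part (4) is in \cite[\S3.6]{LLLM20} and \cite[Theorem 3.3.2]{LLLM24}.

\section{Geometry of deformation rings}\label{sec:galois}

\subsection{A common basis}
Let $R^\flat$ be the image of $R_{\rhobar}$ in $\prod_{\tau\in\cT}R^\tau$.

\begin{lemma}\label{lem:normal}
Any two normal bases differ by constant diagonal matrices. There is a normal basis over $R^\flat$.
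\end{lemma}
\begin{proof}
Let $D_j,\widetilde D_j\in\GL_3(\F)$ be diagonal and put $\Theta_j(X)=\widetilde D_j\tw(\rhobar)^*_j\varphi(X)(D_j\tw(\rhobar)_j^*)^{-1}$. We claim that if $X_j\in M_3(\F((v)))$ and $X_j-\Theta_j(X_{j-1})\in\cB(\F)$ for all $j$, then the $X_j$ are constant and diagonal.

Call $v^mE_{ik}$ positive if $m>0$, or if $m=0$ and $i<k$. Define negative monomials symmetrically. The map $\Theta_j$ sends distinct monomials to nonzero multiples of distinct monomials, and changes the exponent $m$ to $pm+(\mu_j+\eta)_i-(\mu_j+\eta)_k$. By genericity it raises the exponent of a positive monomial by more than $2$, and lowers that of a negative monomial by more than $2$. Now $\cB(\F)$ involves no positive monomial and no exponent below $-2$. So a positive term of least exponent among all the $X_j$ could not cancel, and neither could the image of a negative term of least exponent. This proves the claim.

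The claim gives uniqueness over $\F$. If $J$ is an ideal with $\fm J=0$, and two normal bases differ by $1+X_j$ with $X_j\equiv0$ modulo $J$, then $X_j-\Theta_j(X_{j-1})\in J\otimes\cB(\F)$ with $D_j=\widetilde D_j=B_j\bmod\fm$. Uniqueness follows by induction on the length and passage to the limit.

Normal bases over $R_{\rhobar}/I$ and $R_{\rhobar}/J$ can therefore be rescaled to agree modulo $I+J$. They then glue to a normal basis over $R_{\rhobar}/(I\cap J)$. Existence follows from Theorem \ref{thm:gauge}(1).
\end{proof}

Fix a normal basis over $R^\flat$, with matrices $B_j$. The assertions (1) and (2) of Theorem \ref{thm:gauge} are invariant under rescaling, so they hold for this basis in every $R^\tau$.

\subsection{The logarithmic derivative of Frobenius}
Put
\[
N_j=vC_j'C_j^{-1}=(vB_j'+B_j\mathbf b_j)B_j^{-1}\in M_3(R^\flat[[v^{-1}]]).
\]

\begin{prop}\label{prop:g}
\begin{enumerate}
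\item For each $\tau\in\cT$, the image of $vN_j$ over $R^\tau/p$ lies in $\cI(R^\tau/p)$.
\item There are $g_{j,1},g_{j,2},g_{j,3}\in\fm\subset R^\flat$ whose images in every $R^\tau$ satisfy
\[
g_{j,i}\in p\,(\xi_{j,i}(\tau)+\fm),\qquad\text{where }\ \xi_j(\tau)=\tau_j^{-1}(-\mathbf b_j)\in\Z^3 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Work over $R^\tau$ and drop $j$. Since $B^{-1}A$ is a monomial matrix, we have
\[
Y:=(vA'+A\mathbf a)A^{-1}=(vB'+B\widetilde{\mathbf b})B^{-1}=Y_0+Y_1v^{-1}+\cdots
\]
for a diagonal matrix $\widetilde{\mathbf b}$ over $\Z_p$. The congruence for $\mathbf a$ gives $\widetilde{\mathbf b}\equiv\mathbf b$ modulo $p$. The matrix $P=(v+p)^2Y$ is polynomial, so $P=Y_0v^2+(Y_1+2pY_0)v+P(0)$. Evaluating at $-p$ gives
\[
pY_1\equiv P(0)-p^2Y_0\pmod{p^3}.
\]
Here $P(0)=p^2A(0)\mathbf aA(0)^{-1}$ is upper triangular with diagonal $p^2\mathbf a$, and $Y_0$ is lower triangular with diagonal $\widetilde{\mathbf b}$. Hence $p$ divides $P(0)$, the matrix $Y_1$ is upper triangular modulo $p$, and its diagonal is $p(\mathbf a-\mathbf b)$ modulo $p^2$.

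As $Y\equiv N$ modulo $p$, we get (1). The coefficient of $v^{-1}$ in $Y-N=B(\widetilde{\mathbf b}-\mathbf b)B^{-1}$ has entries in $p\fm$, because $B$ is constant modulo $\fm$. Finally $\mathbf a\equiv-\xi(\tau)-\underline1$ modulo $p$. So (2) holds if $-g_i$ is the coefficient of $v^{-1}$ in the $i$-th diagonal entry of $N$, plus $p(b_i+1)$.
\end{proof}

The vector $r_i(-\mathbf b_j)+\mathbf b_j$ is $\pm\alpha_i$ times the root attached to $r_i$. Therefore:
\begin{equation}\label{eq:span}
\text{as $\F$-valued functions of $\tau_j\in W_k$, the $\xi_{j,i}$ span at least a plane modulo constants.}
\end{equation}

\subsection{Special fiber}\label{sec:fiber}
Fix $j$ and drop it from the notation. View a matrix over Laurent series as a $\Z\times\Z$ matrix with $B_{i+3,k+3}=B_{ik}$, by placing the coefficient of $v^m$ in the entry $(i,k)$ at the position $(i,k+3m)$. Then elements of $\cI$ are upper triangular and elements of $\cB$ are lower triangular. From now on, divide each row of $B$ by its diagonal entry $B_{ii}$. The entries $B_{ik}\in\fm$ with $i>k$ will be called \emph{coordinates}. We name some of them:
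\[
x_k=B_{k+1,k},\qquad z_k=B_{k+3,k+1},\qquad U_k=B_{k+3,k}.
\]
For $\chi\in\Gamma$, let $\fp^{(j)}_\chi\subset R^\flat$ be generated by $p$, by the equations in the following table, and by all coordinates that are neither free nor given by an equation.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|l}
\chi&\text{free coordinates}&\text{equations}\\\hline
l_k&x_{k+1},\ x_{k+2},\ z_k&\\
u_k&x_0,\ x_1,\ x_2&z_k=\frac{\alpha_{k+2}}{\alpha_{k+1}+\alpha_{k+2}}x_{k+1}x_{k+2},\quad z_{k+1}=x_kx_{k+2},\quad U_{k+1}=x_kz_k\\
o_k&x_k,\ z_{k+1},\ z_{k+2}&B_{k+4,k}=\frac{1-\alpha_{k+1}}{1+\alpha_k}z_{k+1}z_{k+2}
\end{array}
\]
If $\psi$ is adjacent to $l_k$, exactly one coordinate $h_\psi$ is free for $\psi$ and not for $l_k$. We have $h_{u_i}=x_k$, and $h_{o_i}=z_{i'}$ where $\{i,i',k\}=\{0,1,2\}$. The table shows that
\begin{equation}\label{eq:normal}
\text{each of the given generators of $\fp^{(j)}_{l_k}$ other than $h_\psi$ lies in }\fm h_\psi+\fp^{(j)}_\psi .
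\end{equation}

The next result is essentially the description of components in \cite[\S3.6]{LLLM20}. We derive it in our coordinates.

\begin{prop}\label{prop:components}
For $\sigma\in W^?$ we have $\fp_\sigma R^\flat=\sum_j\fp^{(j)}_{\sigma_j}$. The quotient is regular, and the free coordinates are part of a regular system of parameters.
\end{prop}
\begin{proof}
Work in the domain $R_{\rhobar}/\fp_\sigma$ and fix $j$. Then $\det B=1$ and $vN\in\cI$. For every $w\in T(\sigma_j)$, the matrix $A=vB(w^*)^{-1}$ satisfies $A\in\cI$ and $v^2A^{-1}\in\cI$. Extend $\mathbf b$ by $b_{i+3}=b_i+1$, so that $\alpha_i=b_{i+1}-b_i$ for all $i$. Then $(N-\mathbf b)B$ has entries $(b_k-b_i)B_{ik}$, and $r_k^*$ is the periodic transposition $(k,k+1)$. So all the conditions are compatible with shifting indices, and we may assume that $\sigma_j$ is $u_0$, $l_0$ or $o_0$.

Suppose that $\sigma_j$ is $u_0$ or $l_0$. Letting $w$ run over $S_3$ gives:
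\begin{quote}
$(*)$ $B$ and $B^{-1}$ have at most simple poles at $v=0$. The residue of $B$ is supported in the first row, and that of $B^{-1}$ in the last column.
\end{quote}
Write $B=(1+v^{-1}Y)n$, with $n$ constant lower unipotent and $Y$ supported in the first row. Then $\det B=1$ gives $Y_{11}=0$, so $B^{-1}=n^{-1}(1-v^{-1}Y)$, and hence $Y=x_0E_{13}$. The coefficient of $v^{-2}$ in $N$ is
\[
-x_0^2(n\mathbf bn^{-1})_{31}E_{13}=-x_0^2\big(\alpha_2x_1x_2-(\alpha_1+\alpha_2)z_0\big)E_{13}.
\]
It vanishes, so $B$ satisfies the equations of $u_0$ or those of $l_0$. If $\sigma_j=l_0$ we may also take $w=1210$, for which $(w^*)^{-1}=v^{(1,0,-1)}$. This forces $x_0=0$.

Suppose that $\sigma_j=o_0$. Then $(*)$ holds for $Br_0^*$, where $r_0^*=v^{-1}E_{13}+E_{22}+vE_{31}$. So the first column of $B$ and the last row of $B^{-1}$ are those of the identity, and
\[
B=\begin{pmatrix}1&z_1v^{-1}&x_0v^{-1}+B_{4,0}v^{-2}\\0&1&z_2v^{-1}\\0&0&1\end{pmatrix}.
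\]
The coefficient of $v^{-2}E_{13}$ in $N$ is $(1-\alpha_1)z_1z_2-(1+\alpha_0)B_{4,0}$, which gives the equations of $o_0$.

Thus $\fp_\sigma R^\flat$ contains $\mathfrak q=\sum_j\fp^{(j)}_{\sigma'_j}$, where $\sigma'$ is obtained from $\sigma$ by changing some (possibly no) entries $u_k$ to $l_k$. Let $t$ be the dimension of the tangent space of $R^\flat/\mathfrak q$. Pairs consisting of a tangent vector and a normal basis over $\F[\epsilon]$, lifting the given one over $\F$, form a space of dimension $t+3\#\cJ$. Map this space to $\F^{6\#\cJ}$ by recording the first order parts of the diagonal entries of the $B_j$ (before dividing) and of the free coordinates. An element of the kernel has constant matrices $C_j$. It therefore comes from conjugating $\rhobar$ by an element of $\prod_K(1+\epsilon M_3(\F))$, by Theorem \ref{thm:gauge}(3). Hence $t\le9\#S_p+3\#\cJ=\dim R_{\rhobar}/\fp_\sigma$.

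It follows that $R^\flat/\mathfrak q$ is regular and equal to $R_{\rhobar}/\fp_\sigma$. The map to $\F^{6\#\cJ}$ is then onto, so the free coordinates are independent in the cotangent space. Finally, $\sigma\mapsto\sigma'$ is injective because the $\fp_\sigma$ are distinct. An injective self-map of a finite set that only lowers entries is the identity.
\end{proof}

\section{Representations of $\GL_3$}\label{sec:rep}

\subsection{Paths}

\begin{lemma}\label{lem:sat}
A composite of saturated maps $L^{\kappa'}_\tau\to L^\kappa_\tau\to L^\sigma_\tau$ is $p^n$ times a saturated map, where $2n=d(\sigma,\kappa)+d(\kappa,\kappa')-d(\sigma,\kappa')$.
\end{lemma}
\begin{proof}
Suppose first that $\kappa$ and $\kappa'$ are adjacent. If $d(\sigma,\kappa')=d(\sigma,\kappa)+1$, then $\kappa'$ occurs in the image of $L^\kappa_\tau$ in $L^\sigma_\tau/p$ by Theorem \ref{thm:lattice}(1), so $n=0$. Otherwise exchange $\kappa$ and $\kappa'$ and use Theorem \ref{thm:lattice}(2) to get $n=1$. The general case follows by induction along a geodesic from $\kappa$ to $\kappa'$.
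\end{proof}

A map $\phi:\tP_\kappa\to\tP_\sigma$ induces maps $\phi_\tau:L^\kappa_\tau\to L^\sigma_\tau$ for $\tau\in T(\sigma)\cap T(\kappa)$. Let $\ord\phi$ be the largest $n$ such that $p^n$ divides all of them.

For adjacent $\sigma,\kappa\in W^?$, fix a map $a:\tP_\kappa\to\tP_\sigma$ that is nonzero in the nonsplit extension with cosocle $\sigma$ and socle $\kappa$. We call it the \emph{arrow from $\sigma$ to $\kappa$}. This extension is a quotient of $L^\sigma_\tau/p$ for every $\tau\in T(\sigma)\cap T(\kappa)$, so every $a_\tau$ is saturated.

A path $\gamma$ from $\sigma$ to $\kappa$ in $W^?$, with successive arrows $a_1,\dots,a_\ell$, gives the map $a_1\circ\dots\circ a_\ell:\tP_\kappa\to\tP_\sigma$, also denoted by $\gamma$. Its \emph{support} is the intersection of the sets $T(\cdot)$ of its vertices. Its \emph{excess} is $\ex\gamma=(\ell-d(\sigma,\kappa))/2$, and it is \emph{geodesic} if $\ex\gamma=0$. By Lemma \ref{lem:sat}, $\gamma_\tau$ is $p^{\ex\gamma}$ times a saturated map if $\tau$ is in the support. Otherwise $\gamma_\tau=0$.

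\subsection{A basis}
Table \ref{tab} attaches to a pair $(\chi,\psi)$ in $\Gamma$ an ordered list of paths from $\chi$ to $\psi$. Each path is followed by its support, computed from \eqref{eq:T}, and dots mean all of $T(\chi)\cap T(\psi)$. For $(u_0,o_0)$ and $(o_0,o_1)$ this intersection is empty, and so is the list. Every other pair is obtained from one of these by permuting indices and reversing paths, and we fix its list in this way.

\begin{table}[ht]
\caption{Lists of paths. The last element of each support is the pivot.}\label{tab}
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{11.3cm}|c}
pair&paths and supports&total length\\\hline
$u_0,u_0$&$u_0l_0u_1l_0u_2l_0u_0\,\{\e\}$; \ $u_0l_0u_2l_0u_0\,\{\e,1\}$; \ $u_0l_0u_1l_0u_0\,\{\e,2\}$; \ $u_0l_2u_0\,\{\e,1,2,12\}$; \ $u_0l_1u_0\,\{\e,1,2,21\}$; \ $u_0\,\{\dots,121\}$&18\\\hline
$o_0,o_0$&$o_0l_1u_1l_1u_2l_1o_0\,\{0\}$; \ $o_0l_1u_2l_1o_0\,\{0,01\}$; \ $o_0l_1u_1l_1o_0\,\{0,02\}$; \ $o_0l_2o_0\,\{0,01,02,012\}$; \ $o_0l_1o_0\,\{0,01,02,021\}$; \ $o_0\,\{\dots,0121\}$&18\\\hline
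$u_0,u_1$&$u_0l_0u_2l_0u_1\,\{\e\}$; \ $u_0l_0u_1\,\{\e,2\}$&6\\\hline
$u_0,o_1$&$u_0l_0u_2l_0o_1\,\{1\}$; \ $u_0l_0o_1\,\{1,12\}$&6\\\hline
$l_0,o_0$&$l_0u_1l_1o_0\,\{0\}$&3\\\hline
$l_0,o_1$&$l_0u_0l_0u_2l_0o_1\,\{1\}$; \ $l_0u_0l_0o_1\,\{1,12\}$; \ $l_0u_2l_0o_1\,\{1,10\}$; \ $l_0o_1\,\{\dots,120\}$&12\\\hline
$l_0,u_1$&$l_0u_0l_0u_2l_0u_1\,\{\e\}$; \ $l_0u_0l_0u_1\,\{\e,2\}$; \ $l_0u_2l_0u_1\,\{\e,0\}$; \ $l_0u_1\,\{\dots,20\}$&12\\\hline
$l_0,u_0$&$l_0u_1l_0u_2l_0u_0\,\{\e\}$; \ $l_0u_2l_0u_0\,\{\e,1\}$; \ $l_0u_1l_0u_0\,\{\e,2\}$; \ $l_0o_1l_0u_0\,\{1,12\}$; \ $l_0o_2l_0u_0\,\{2,21\}$; \ $l_0u_0\,\{\dots,121\}$&18\\\hline
$l_0,l_0$&the six paths of the previous row, each followed by $l_0$; \ $l_0u_1l_0u_2l_0\,\{\e,0\}$; \ $l_0u_2l_0\,\{\e,0,1,10\}$; \ $l_0u_1l_0\,\{\e,0,2,20\}$; \ $l_0o_1l_0\,\{1,12,10,120\}$; \ $l_0o_2l_0\,\{2,21,20,210\}$; \ $l_0\,\{\dots,1210\}$&36\\\hline
$l_0,l_1$&$l_0o_1l_0u_2l_1\,\{1\}$; \ $l_0u_2l_1o_0l_1\,\{0\}$; \ $l_0u_2l_1\,\{0,1,\e\}$; \ $l_0u_0l_0u_1l_1\,\{\e,2\}$; \ $l_0u_0l_1\,\{\e,1,2,21\}$; \ $l_0u_1l_1\,\{\e,0,2,20\}$&18
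\end{tabular}
\end{table}

The nonempty lists have three properties.
\begin{itemize}
\item[(L1)] Each support contains exactly one element not in an earlier support, its \emph{pivot}. The pivots exhaust $T(\chi)\cap T(\psi)$.
\item[(L2)] The average length of the paths is $3$.
\item[(L3)] Exactly one path is geodesic, unless $\chi$ and $\psi$ are distinct lower vertices.
\end{itemize}

Let $\sigma,\kappa\in W^?$. For each tuple $(\gamma_j)_j$ with $\gamma_j$ in the list for $(\sigma_j,\kappa_j)$, choose an order in which to traverse the $\gamma_j$. This gives a path from $\sigma$ to $\kappa$, which we call a \emph{basis path}.

\begin{prop}\label{prop:basis}
For any such choices, the basis paths form an $\cO$-basis of $\Hom_\rG(\tP_\kappa,\tP_\sigma)$. Moreover, for $n_\gamma\in\cO$,
\[
\ord\Big(\sum n_\gamma\gamma\Big)=\min_\gamma\big(v_p(n_\gamma)+\ex\gamma\big).
\]
\end{prop}
\begin{proof}
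The support of a basis path is the product of the supports of the $\gamma_j$. By (L1), the matrix $(\gamma_\tau)$ is square and triangular for the product order, with the pivots on the diagonal. By \eqref{eq:proj}, the basis paths are thus a basis after inverting $p$. The formula for $\ord$ follows by evaluating at the pivot of a path that is maximal among those attaining the minimum.

The trace of a $\rG$-endomorphism of a projective $\cO[\rG]$-module is divisible by $\#\rG$, as one sees on free modules. So
\[
\langle\phi,\phi'\rangle=\frac{\operatorname{tr}(\phi\phi')}{\#\rG}=\sum_\tau\frac{\dim\sigma(\tau)}{\#\rG}\,\phi_\tau\phi'_\tau
\]
is an $\cO$-valued pairing between $\Hom_\rG(\tP_\kappa,\tP_\sigma)$ and $\Hom_\rG(\tP_\sigma,\tP_\kappa)$. Pair the basis paths with their reverses. If $\gamma$ has length $\ell(\gamma)$, then $\gamma$ followed by its reverse acts at the pivot by a unit times $p^{\ell(\gamma)}$. Also $v_p(\#\rG)=3\#\cJ$. By triangularity, the Gram determinant has valuation $\sum_\gamma(\ell(\gamma)-3\#\cJ)$, which is $0$ by (L2). Hence every integral map has integral coefficients.
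\end{proof}

\subsection{The representation $D_0(\rhobar)$}\label{sec:D}
Order $\Gamma$ by declaring $l_k<u_i$ for all $i,k$, with no other strict relations, and give $W^?$ the product order. Write $\kappa[j,\psi]$ for $\kappa$ with its $j$-th entry replaced by $\psi$, and put
\[
n(\sigma,\kappa)=\#\{j:\kappa_j\not\ge\sigma_j\}.
\]
A \emph{block} is a connected component of the poset $W^?$. In each coordinate it is either $\{l_k,u_k:k=0,1,2\}$ or a single $o_k$. Attach to it the type $\tau$ with $\tau_j=\e$ in the first case, and with $\tau_j$ the longest element of $T(o_k)$ in the second. By \eqref{eq:T}, the block equals $\JH(\tau)\cap W^?$.

On a block, $2n(\sigma,\kappa)=d(\sigma,\kappa)+\#A(\kappa)-\#A(\sigma)$, where $A(\sigma)=\{j:\sigma_j\text{ is lower}\}$. By Lemma \ref{lem:sat} we can therefore choose lattices $L_\sigma\subset\sigma(\tau)$ with cosocle $\sigma$ such that
\begin{equation}\label{eq:L}
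p^{n(\sigma,\kappa)}L_\kappa\subset L_\sigma\text{ is saturated for all $\sigma,\kappa$ in the block.}
\end{equation}
By the same lemma, the submodule of $L_\sigma/p$ with cosocle $\kappa$ contains $\kappa'$ exactly when $\kappa$ lies on a geodesic from $\sigma$ to $\kappa'$. So $L_\sigma/p$ has a unique quotient $Q_\sigma$ whose constituents are the $\kappa\ge\sigma$. For $\kappa\ge\sigma$, the inclusion $L_\kappa\subset L_\sigma$ induces an inclusion $Q_\kappa\subset Q_\sigma$.

\begin{defn}\label{def:D}
Let $H_\sigma$ be the space of functions $\Phi:\{\kappa:\kappa\ge\sigma\}\to\F$ such that
\begin{equation}\label{eq:H}
\sum_{i=0}^2c^{(j)}_{ki}\,\Phi(\kappa[j,u_i])=0\qquad\text{whenever }\kappa\ge\sigma\text{ and }\kappa_j=l_k .
\end{equation}
Let $\Dm(\rhobar)$ be the quotient of $\bigoplus_{\sigma\in W^?}Q_\sigma\otimes H_\sigma$ obtained as follows: for $\kappa\ge\sigma$, $q\in Q_\kappa$ and $\Phi\in H_\sigma$, identify $q\otimes\Phi$ with $q\otimes\Phi'$, where $\Phi'\in H_\kappa$ is the restriction of $\Phi$. Let $D_0(\rhobar)$ be the largest submodule of an injective envelope of $\Dm(\rhobar)$ over $\F[\rG]$ that contains $\Dm(\rhobar)$ and has no modular constituent in the quotient.
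\end{defn}

The space $H_\sigma$ is a tensor product over $j$ of spaces of dimension $3$ or $1$, so $\dim H_\sigma=3^{\#A(\sigma)}$. The definition uses only $(s,\mu)$.

\begin{rmk}\label{rmk:compare}
Each three-dimensional factor of $H_\sigma$ is the sum of a line and a plane. This splits $\Dm(\rhobar)$ into $7^{\#\cJ}$ summands, as in \cite[\S6.3]{LLM}. In each plane, take as a basis a vector vanishing at $u_1$ and a vector vanishing at $u_2$. The four parameters of \cite[\S6.1]{LLM} then become the cross ratios $c_{ki}c_{00}/c_{k0}c_{0i}$ with $k,i\in\{1,2\}$. They equal $\frac{\alpha_0\alpha_i}{(\alpha_0-1)(\alpha_i-1)}$ if $k=i$, and $\frac{\alpha_0}{\alpha_0-1}$ if $k\neq i$. These agree with the constants printed in \cite[\S3.4.2]{LLM} up to the labelling of the lower weights, two signs and one inversion. The differences appear to be misprints there, and they play no role below.
\end{rmk}

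\section{Patched modules}\label{sec:patch}

\subsection{Patching axioms}\label{sec:axioms}
Let $\pi$ be a finite-dimensional $\F[\rG]$-module and $R_\infty$ a power series ring over $R_{\rhobar}$. We assume given an exact $\cO$-linear functor $M=M_\infty$, from finitely generated $\cO[\rG]$-modules to finitely generated $R_\infty$-modules, with the following properties.
\begin{itemize}
\item[(P1)] $\Hom_\rG(V,\pi)$ is naturally dual to $M(V)/\fm$. We write $\langle f,m\rangle$ for the pairing.
\item[(P2)] If $L$ is a lattice in $\sigma(\tau)$, then $M(L)$ is a module over $R^\tau_\infty=R_\infty\otimes_{R_{\rhobar}}R^\tau$.
\item[(P3)] $M(\sigma)\cong R_\infty/\fp_\sigma R_\infty$ for $\sigma\in W^?$, and $M(\sigma)=0$ for every other Serre weight.
\item[(P4)] Let $\tau\in T(\sigma)$, and suppose that $\sigma_j$ is upper whenever $\tau_j$ has length at most $1$. Then $M(L^\sigma_\tau)$ is free of rank one over $R^\tau_\infty$.
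\end{itemize}
For a weak minimal patching functor, (P2) is part of the definition. Property (P3) is \cite[Theorem 3.5.2, \S3.6]{LLLM20} and \cite[Lemma 5.3.3]{LLLM24}. Property (P4) is \cite[Theorem 5.1.1]{LLLM20}, with the present genericity bound in \cite[Theorem 5.3.1]{LLLM24}.

By \eqref{eq:proj} and (P2), $R^\flat$ acts on $M(\tP_\sigma)$ for $\sigma\in W^?$, and hence on all the modules below. We record three consequences of the axioms.
\begin{itemize}
\item[(F1)] The socle of $\pi$ is modular. So a map $f:V\to\pi$ vanishes if $f\phi=0$ for all $\phi:\tP_\kappa\to V$ with $\kappa\in W^?$.
\item[(F2)] If $N\subset V\subset\pi$ and $M(N)\subset\fm M(V)$, then $N=0$. Indeed, the inclusion $N\to\pi$ is zero by (P1).
\item[(F3)] Let $V$ have finite length and contain each modular weight at most once. Then $M(V)$ embeds in the product of its localizations at the $\fp_\kappa$, for $\kappa$ a modular constituent. These localizations have length one, so $\bigcap_\kappa\fp_\kappa$ kills $M(V)$.
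\end{itemize}

\subsection{Vanishing of arrows}
Call the arrow from $\sigma$ to $\kappa$ \emph{good} if $\kappa>\sigma$, and \emph{bad} otherwise. The good arrows are those that change one entry from some $l_k$ to some $u_i$.

\begin{thm}\label{thm:vanish}
Let $f:\tP_\sigma\to\pi$ with $\sigma\in W^?$, and let $a$ be a bad arrow from $\sigma$. Then $fa=0$.
\end{thm}
\begin{proof}
Choose a counterexample $f$ whose image $V$ has minimal length. If $\gamma$ is a path of positive length, the image of $f\gamma$ lies in the radical of $V$. By minimality, $f\gamma=0$ for every path $\gamma$ with a bad arrow in a position other than the first.

In forming a basis path in which some $\gamma_j$ has a bad arrow, traverse one such $\gamma_j$ last. Call a basis path from $\sigma$ \emph{short} if either
\begin{itemize}
\item each $\gamma_j$ is trivial or a single good arrow; or
\item only one $\gamma_j$ is nontrivial, and it is a bad arrow, possibly followed by a good one.
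\end{itemize}
Then $f\gamma=0$ unless $\gamma$ is short. Short paths are geodesic, except for the two loops $u_kl_iu_k$ with $i\neq k$ in each direction $j$ where $\sigma_j=u_k$.

\smallskip
\emph{Step 1: $f$ kills these loops.} Let $\tP^1$ be the kernel of $\tP_\sigma\to\prod_{\tau\in T(\sigma)}L^\sigma_\tau/p$. Dividing by $p$ and projecting to the cosocles gives a map
\[
\delta:\tP^1\to\sigma\otimes\F^{T(\sigma)}.
\]
A map $\phi:\tP_\kappa\to\ker\delta$ has $\ord\phi\ge1$, and $\ord\phi\geq2$ if $\kappa=\sigma$. By Proposition \ref{prop:basis}, every short path has coefficient divisible by $p$ in $\phi$, so $f\phi=0$. By (F1), $f$ kills $\ker\delta$.

The image of $\delta$ is $\sigma\otimes\cL$, where $\cL$ consists of the functions $\bar\phi=(\phi_\tau/p)_\tau$ for endomorphisms $\phi$ of $\tP_\sigma$ with $\ord\phi\ge1$. So $f|_{\tP^1}=\lambda\delta$ for some $\lambda:\sigma\otimes\cL\to\pi$. Write $\lambda_\xi:\sigma\to\pi$ for the restriction of $\lambda$ to $\sigma\otimes\xi$. Then $f\phi=0$ if $\lambda_{\bar\phi}=0$. In particular $\lambda_1=0$, from $\phi=p$.

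Let $m\in M(\tP_\sigma)$ lift a generator $\bar m$ of $M(\sigma)$. By Proposition \ref{prop:g}(2) and exactness, $g_{j,i}m$ lies in $M(\tP^1)$. Its image in $M(\sigma)\otimes\cL$ is congruent to $\bar m\otimes\xi_{j,i}$ modulo $\fm$. Hence $\xi_{j,i}\in\cL$, and
\[
\langle\lambda_{\xi_{j,i}},\bar m\rangle=\langle f,g_{j,i}m\rangle=0 .
\]
Thus $\lambda_{\xi_{j,i}}=0$.

By Proposition \ref{prop:basis}, $\cL$ is spanned by $1$ and the $\bar\gamma$, for $\gamma$ a basis loop of length $2$. Let $\tau^0$ be the pivot of the trivial path. A basis loop in direction $j'$ vanishes at $\tau$ if $\tau_{j'}=\tau^0_{j'}$. The $\bar\gamma$ in direction $j'$ are independent, by (L1), on the set of $\tau$ that agree with $\tau^0$ away from $j'$. Since $\xi_{j,i}$ depends only on $\tau_j$, it follows that $\xi_{j,i}-\xi_{j,i}(\tau^0)$ is a combination of the $\bar\gamma$ in direction $j$ alone. If $\sigma_j=u_k$ there are only two of these. By \eqref{eq:span}, each is then a combination of $1$ and the $\xi_{j,i}$, so $f\gamma=0$.

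\smallskip
\emph{Consequences.} We now know that $f\phi=0$ whenever $\ord\phi\ge1$. By (L3), each modular weight occurs in $V$ at most once, and it is then the endpoint of a short geodesic. For a modular constituent $\kappa$, let $V_\kappa\subset V$ be the image of a nonzero map from $\tP_\kappa$.

(a) \emph{If $\kappa'$ is a modular constituent of $V_\kappa$, then $d(\sigma_j,\kappa'_j)=d(\sigma_j,\kappa_j)+d(\kappa_j,\kappa'_j)$ for all $j$.} Indeed, some path from $\sigma$ through $\kappa$ to $\kappa'$ is not killed by $f$, and it must be geodesic.

(b) \emph{Let $\overline V$ be a quotient of $V$ whose modular constituents agree with $\sigma$ away from $j$ and have $j$-th entries in $w\Sigma_0$. Assume that $w$ has length at least $2$ if $\sigma_j$ is lower. Then $M(\overline V)$ is cyclic.} Choose $\tau\in T(\sigma)$ with $\tau_j=w$ and with all other entries of length at least $2$. Let $\kappa$ be a modular constituent of $\overline V$. The geodesic basis path to $\kappa$ is the only one that can be nonzero in $L^\sigma_\tau/p$, and it is nonzero there because $\kappa\in\JH(\tau)$. So it has coefficient divisible by $p$ in any map from $\tP_\kappa$ to $\ker(\tP_\sigma\to L^\sigma_\tau/p)$. The image of this kernel in $\overline V$ thus has no modular constituent. Hence $M(\overline V)$ is a quotient of $M(L^\sigma_\tau)$, and (P4) applies.

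Let $N_j$ be the sum of the $V_\kappa$ with $\kappa_j\ne\sigma_j$. By (a), these $\kappa$ are exactly its modular constituents. By (F3) and Proposition \ref{prop:components},
\begin{equation}\label{eq:Nj}
\fp^{(j)}_{\sigma_j}M(V)\subset M(N_j).
\end{equation}

\emph{Step 2: if $\sigma_j$ is upper, then $N_j=0$.} A short path that moves the $j$-th entry moves no other. So the modular constituents of $\overline V=V/\sum_{j'\ne j}N_{j'}$ are $\sigma$ and those of $N_j$, and $M(N_j)$ maps isomorphically onto the kernel of $M(\overline V)\to M(\sigma)$. If $\sigma_j=u_k$, the $j$-th entries of these constituents are among the $l_i$ and $u_i$, so (b) applies with $w=\e$. If $\sigma_j=o_k$, they are among $o_k$ and the $l_i,u_i$ with $i\ne k$, so (b) applies with $w=r_k$.

Since $M(\overline V)$ is cyclic, the kernel is $\fp_\sigma M(\overline V)$. This equals $\fp^{(j)}_{\sigma_j}M(\overline V)$, because $\fp^{(j')}_{\sigma_{j'}}$ kills $M(\overline V)$ for $j'\ne j$. So \eqref{eq:Nj} is an equality, and $N_j=0$ by (F2).

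\smallskip
\emph{Step 3: if $\sigma_j=l_k$, then $\kappa=\sigma[j,o_i]$ does not occur in $V$ for $i\neq k$.} For each neighbor $\psi$ of $l_k$, let $N_\psi$ be the sum of the $V_{\kappa'}$ with $\kappa'_j=\psi$. By (a), all modular constituents of $N_\psi$ have $j$-th entry $\psi$, and $M(N_j)=\bigoplus_\psi M(N_\psi)$. Suppose that $\kappa$ occurs, and write $o=o_i$. Then $\kappa$ is the only modular constituent of $N_o$.

Let $m\in M(V)$ lift a generator of $M(\sigma)$. By \eqref{eq:Nj} we can write $h_om=\sum_\psi m_\psi$ with $m_\psi\in M(N_\psi)$. For $\psi\ne o$, \eqref{eq:normal} gives $q\in\fm$ with $h_o-qh_\psi\in\fp^{(j)}_{l_k}\cap\fp^{(j)}_\psi$. This element kills $M(V/\sum_{\psi'\ne\psi}N_{\psi'})$ by (F3). So $m_\psi$ is $q$ times the $\psi$-component of $h_\psi m$. It follows that $m_o\in\fm M(V)$.

Now let $\overline V$ be the quotient of $V$ by the $V_{\kappa'}$ with $\kappa'\ne\sigma,\kappa$. Its modular constituents are $\sigma$ and $\kappa$. The set $T(l_k)\cap T(o)$ has an element of length $3$, so $m$ generates $M(\overline V)$ by (b). Thus $M(N_o)$ maps isomorphically onto $\fp_\sigma M(\overline V)$. By \eqref{eq:normal} we have $\fp_\sigma=(h_o)+\fp_\sigma\cap\fp_\kappa$ in $R^\flat$, so $m_o$ generates $M(N_o)$. This contradicts (F2).

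\smallskip
By Steps 2 and 3, the endpoint of a bad arrow from $\sigma$ does not occur in $V$. So $f$ is not a counterexample.
\end{proof}

\begin{cor}\label{cor:Q}
For $\sigma\in W^?$, every map $f:\tP_\sigma\to\pi$ factors through $Q_\sigma$.
\end{cor}
\begin{proof}
Let $\phi:\tP_\kappa\to\ker(\tP_\sigma\to Q_\sigma)$ with $\kappa\in W^?$. A basis path from $\sigma$ to $\kappa$ with no bad arrow exists only if $\kappa\ge\sigma$. It is then the unique geodesic basis path, and the only one that is nonzero in $Q_\sigma$. So its coefficient in $\phi$ is divisible by $p$. Theorem \ref{thm:vanish} gives $f\phi=0$, and we conclude by (F1).
\end{proof}

\section{Locality results}\label{sec:local}

\subsection{Generators in a single type}
Fix a block with type $\tau$, and put $R=R^\tau_\infty$. Let $\sigma^0$ be the element of the block with $\sigma^0_j=u_0$ whenever $\tau_j=\e$. By (P4) we may identify $M(L_{\sigma^0})$ with $R$. Then every $M(L_\sigma)$ is a submodule of $R[1/p]$. For $\kappa$ in the block, $R/p=M(L_{\sigma^0}/p)$ has length one at $\fp_\kappa$. So $R_{\fp_\kappa}$ is a discrete valuation ring with uniformizer $p$, and we denote its valuation by $\val_\kappa$.

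Fix $j$ with $\tau_j=\e$. Up to scaling rows, $A_j$ is
\[
vB=\begin{pmatrix}v+U_1&z_1&x_0\\vx_1&v+U_2&z_2\\vz_0&vx_2&v+U_0\end{pmatrix}.
\]
By Theorem \ref{thm:gauge}(1), its determinant is $(v+p)^3$ and its $2\times2$ minors vanish at $v=-p$. Hence
\begin{equation}\label{eq:minors}
U_0U_1U_2=p^3,\qquad px_kz_k=-(U_k-p)(U_{k+1}-p),\qquad(U_{k+2}-p)z_k=-px_{k+1}x_{k+2}.
\end{equation}
By the first relation there are $y_0=1,y_1,y_2\in R[1/p]^\times$ with $U_k=py_k/y_{k-1}$ for all $k$. Define
\[
m^{(j)}_{u_k}=\frac1{y_k},\qquad m^{(j)}_{l_k}=\frac{z_k}{py_{k+1}}.
\]

\begin{lemma}\label{lem:val}
Let $\kappa$ be in the block, put $\chi=\kappa_j$, and let $\psi$ be some $l_k$ or $u_k$.
\begin{enumerate}
\item $\val_\kappa(m^{(j)}_\psi/m^{(j)}_\chi)$ is at least $0$ if $\chi\ge\psi$, and at least $1$ otherwise. Equality holds if $\psi$ is upper.
\item If $\chi=u_i$, then $x_km^{(j)}_{l_k}/m^{(j)}_{u_i}\equiv c_{ki}/\alpha_k$ modulo $pR_{\fp_\kappa}$.
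\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be $l_i$ or $u_i$. We use Proposition \ref{prop:components} throughout. The element $z_i$ is a unit in $R_{\fp_\kappa}$. By \eqref{eq:minors},
\[
y_{i+2}/y_{i+1}=1-x_{i+1}x_{i+2}/z_i .
\]
This is a unit, and its residue is $-\alpha_{i+1}/\alpha_{i+2}$ if $\chi=u_i$. If $\chi=u_i$, then $U_{i+1}$ is a unit, so $\val_\kappa(y_i/y_{i+1})=1$. If $\chi=l_i$, then $U_i$ and $U_{i+1}$ are nonunits whose product has valuation $2$, so $\val_\kappa(y_i/y_{i+1})=0$.

In both cases $m_\chi$ has the same valuation as $1/(py_{i+1})$. So $m_{u_k}/m_\chi$ has the valuation of $py_{i+1}/y_k$, and $m_{l_k}/m_\chi$ has that of $z_ky_{i+1}/y_{k+1}$. Part (1) follows, since $z_k$ vanishes on $u_{k+1}$ and on $l_i$ for $i\ne k$.

By \eqref{eq:minors} again,
\[
\frac{x_km_{l_k}}{m_{u_i}}=\frac{(y_k-y_{k+1})(y_k-y_{k+2})}{y_{i+1}y_{i+2}} .
\]
Let $\chi=u_i$. If $k=i$ the residue is $1$. If $\{i,k,i'\}=\{0,1,2\}$ it is that of $y_k/y_{i'}-1$, namely $-(\alpha_{i'}+\alpha_k)/\alpha_k=(\alpha_i-1)/\alpha_k$.
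\end{proof}

For $\sigma$ in the block, put $m_\sigma=\prod_{j:\tau_j=\e}m^{(j)}_{\sigma_j}$, so that $m_{\sigma^0}=1$.

\begin{prop}\label{prop:H}
We have $m_\sigma\in M(L_\sigma)$. The map $f\mapsto(\kappa\mapsto\langle f,m_\kappa\rangle)$ is an isomorphism $\Hom_\rG(Q_\sigma,\pi)\to H_\sigma$, compatible with restriction along $Q_\kappa\subset Q_\sigma$.
\end{prop}
\begin{proof}
The cokernel of a saturated map out of $L_\kappa$ does not contain $\kappa$. Apply this to \eqref{eq:L}, first for $(\sigma^0,\kappa)$ and then for $(\sigma,\kappa)$. With Lemma \ref{lem:val}(1) we get
\[
M(L_\sigma)_{\fp_\kappa}=p^{n(\sigma,\kappa)}m_\kappa R_{\fp_\kappa}.
\]
The associated primes of $R[1/p]/M(L_\sigma)$ are among the $\fp_\kappa$, so these localizations determine $M(L_\sigma)$. By Lemma \ref{lem:val}(1), $m_\sigma\in M(L_\sigma)$, and $M(L_\sigma)=Rm_\sigma$ if every entry of $\sigma$ is upper. By (F3), an element $m\in M(L_\sigma)$ is zero in $M(Q_\sigma)$ exactly when $\val_\kappa(m/m_\kappa)\ge1$ for all $\kappa\ge\sigma$.

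We next find relations in $M(Q_\kappa)$. Let $h$ be one of the given generators of $\fp^{(j)}_{\kappa_j}$. If $\kappa_j$ is upper, then $hm_\kappa=0$ by (F3). If $\kappa_j=l_k$, use \eqref{eq:normal} to write $h\equiv q_ix_k$ modulo $\fp^{(j)}_{u_i}$, where $q_i=1$ if $h=x_k$ and $q_i\in\fm$ otherwise. Then
\begin{equation}\label{eq:rel}
\alpha_k\,h\,m_\kappa=\sum_iq_i\,c_{ki}\,m_{\kappa[j,u_i]}\qquad\text{in }M(Q_\kappa).
\end{equation}
To check this, divide by $m_{\kappa'}$ for $\kappa'\ge\kappa$ and reduce modulo $pR_{\fp_{\kappa'}}$. The factors away from $j$ are integral and common to both sides. If $\kappa'_j=l_k$, both sides vanish. If $\kappa'_j=u_i$, only the $i$-th term survives on the right, and it equals the left side by Lemma \ref{lem:val}(2).

We claim that $m_\kappa$ maps to a generator of $M(\kappa)$. We know this if all entries are upper, and we use descending induction. If $\kappa_j=l_k$, put $\kappa'=\kappa[j,u_k]$, and let $X$ be the quotient of $Q_\kappa$ with constituents $\kappa$ and $\kappa'$. By \eqref{eq:rel}, $x_km_\kappa=m_{\kappa'}$ in $M(X)$. Also $x_kM(X)\subset M(\kappa')$ and $x_k\in\fm$. If $m_\kappa$ were in $\fm M(X)+M(\kappa')$, then $m_{\kappa'}$ would be in $\fm M(\kappa')$, contrary to the inductive hypothesis.

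So $M(Q_\sigma)$ has a filtration whose graded pieces are the $R/\fp_\kappa$ with $\kappa\ge\sigma$, generated by the $m_\kappa$. Such a module is presented by the $m_\kappa$, with one relation for each generator $h$ of each $\fp_\kappa$, expressing $hm_\kappa$ in terms of the $m_{\kappa'}$ with $\kappa'>\kappa$. By Proposition \ref{prop:components} we have listed such a set of relations. Modulo $\fm$ they all become trivial, except \eqref{eq:rel} for $h=x_k$, which becomes $\sum_ic_{ki}m_{\kappa[j,u_i]}=0$. The dual of $M(Q_\sigma)/\fm$ is therefore $H_\sigma$, and (P1) finishes the proof.
\end{proof}

\subsection{Locality}

\begin{thm}\label{thm:local}
Under \textup{(P1)--(P4)} we have $\pi\cong D_0(\rhobar)$. Each $\sigma\in W^?$ occurs in $\pi$ with multiplicity $3^{\#A(\sigma)}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:H}, the evaluation maps $Q_\sigma\otimes H_\sigma\to\pi$ define a map $\iota:\Dm(\rhobar)\to\pi$. For $\kappa\in W^?$ consider
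\[
H_\kappa\longrightarrow\Hom_\rG(\tP_\kappa,\Dm(\rhobar))\longrightarrow\Hom_\rG(\tP_\kappa,\pi).
\]
The first map is onto, since a nonzero map $\tP_\kappa\to Q_\sigma$ has image $Q_\kappa$. The composite is bijective by Corollary \ref{cor:Q} and Proposition \ref{prop:H}. So both maps are bijective, which gives the multiplicities. All constituents of $\Dm(\rhobar)$ are modular, so $\iota$ is injective, and its cokernel has no modular constituent.

By (F1), $\pi$ is an essential extension of $\Dm(\rhobar)$. It therefore embeds in the injective envelope, and its image lies in $D_0(\rhobar)$. Conversely $M(\Dm(\rhobar))=M(D_0(\rhobar))$, so $\iota$ extends to $D_0(\rhobar)$ by (P1). The extension is injective because $D_0(\rhobar)$ is essential over $\Dm(\rhobar)$. Comparing dimensions gives the isomorphism.
\end{proof}

\subsection{Global applications}
We take the setting of \cite[\S5.3]{LLLM20}, which is also that of \cite[\S6.5]{LLM}:
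\begin{itemize}
\item $F/F^+$ is unramified at the finite places, $p$ is unramified in $F^+$, and the places above $p$ split in $F$;
\item $H$ is definite, split by $F$, and quasi-split at the finite places;
\item $\rbar$ is automorphic, satisfies the Taylor--Wiles conditions of \cite[Definition 7.3]{LLLM18}, and is ramified only at places split over $F^+$;
\item the level $U^p$ and the coefficients $W$ are the minimal ones of \cite[\S5.3]{LLLM20}, so that $U^p$ is hyperspecial outside one auxiliary place and $W$ comes from minimally ramified types.
\end{itemize}
Let $\pi(\rbar)$ be the eigenspace of $\rbar$ in the space $S(U^p,W)$ of mod $p$ automorphic forms. Choose a place of $F$ above each place of $F^+$ dividing $p$. Let $S_p$ be the family of completions, $\rhobar$ the family of restrictions of $\rbar$, and $K_1=\ker(\GL_3(\cO_p)\to\rG)$.

\begin{thm}\label{thm:global}
If $\rhobar$ is tame and $11$-generic, then $\pi(\rbar)^{K_1}\cong D_0(\rhobar)$ as representations of $\rG$. In particular, $\pi(\rbar)^{K_1}$ depends only on the restriction of $\rhobar$ to inertia.
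\end{thm}
\begin{proof}
Taylor--Wiles patching gives a weak minimal patching functor for $\rhobar$ that satisfies (P1) with $\pi=\pi(\rbar)^{K_1}$; see \cite[\S5.3]{LLLM20} and \cite[Theorem 5.2.1]{HLM}. It satisfies (P2)--(P4) by the results quoted in \S\ref{sec:axioms}, so Theorem \ref{thm:local} applies. The definition of $D_0(\rhobar)$ involves only a lowest alcove presentation of the restriction of $\rhobar$ to inertia.
\end{proof}

\end{document}
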